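\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\mathcal C}\newcommand{\CP}{\mathcal P}\newcommand{\CM}{\mathcal M}
\newcommand{\bk}{\mathbf k}\newcommand{\bn}{\mathbf n}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bF}{\mathbf F}
\newcommand{\per}{\mathrm{per}}\newcommand{\one}{\mathbf 1}

\title{\bfseries Multiple ergodic averages of additive and multiplicative actions: convergence, independence and joint ergodicity}
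\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove mean convergence of multiple ergodic averages that combine polynomial iterates from one nilpotent group with finitely generated multiplicative actions from a second nilpotent group. No relation between the two groups is assumed. The limit is given by a Parseval formula over the rational frequencies, so the two parts interact only through congruences. We also characterise joint ergodicity for commuting finitely generated multiplicative actions, show that the criterion remains sufficient without finite generation, and determine when additive and multiplicative families are jointly ergodic. These results settle three conjectures of Charamaras, Koutsogiannis and Tsinas. As an application we obtain a multidimensional polynomial Szemer\'edi theorem with iterates in both $n$ and $\Omega(n)$.
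\end{abstract}

\tableofcontents

\section{Introduction}

A guiding principle of number theory says that additive and multiplicative structures on the integers are independent, except where congruences tie them together. Bergelson and Richter \cite{BR} gave this principle a form in topological dynamics, and Charamaras \cite{Ch} gave it one in ergodic theory. Here we establish the ergodic form for averages of every length.

Let $(X,\mu)$ be a standard probability space. All transformations are invertible and measure preserving, and we identify them with their Koopman operators. A \emph{multiplicative action} is a sequence $S=(S_n)_{n\in\N}$ of transformations with $S_{mn}=S_mS_n$. It is \emph{finitely generated} if $S_p$ takes finitely many values as $p$ runs over the primes. The basic example is $S_n=R^{\Omega(n)}$, where $\Omega(n)$ counts prime factors with multiplicity. We write $\E_{n\in A}$ for the average over a finite set $A$, and $\E_n=\lim_{N\to\infty}\E_{n\le N}$. Limits of functions are taken in $L^2$.

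For finitely generated $S$, Charamaras proved that $\E_nS_nG$ exists, and he found the exact condition under which $\E_nT^nF\cdot S_nG$ is always the product of the integrals. In the second result $T$ need not commute with $S$. Charamaras, Koutsogiannis and Tsinas \cite{CKT} recently proved that $\E_n S_{1,n}G_1\cdots S_{\ell,n}G_\ell$ exists for commuting finitely generated actions. They posed three conjectures \cite[\S1.4]{CKT}:
\begin{enumerate}
\item[(C1)] The same limit exists when the actions generate a nilpotent group.
\item[(C2)] If the transformations $T_i$ commute, the finitely generated actions $S_j$ commute, and $P_i\in\Z[x]$, then the averages
\begin{equation}\label{mixed}
\frac1N\sum_{n=1}^N T_1^{P_1(n)}F_1\cdots T_k^{P_k(n)}F_k\cdot S_{1,n}G_1\cdots S_{\ell,n}G_\ell
\end{equation}
converge in $L^2$. The two families are not required to commute with each other.
\item[(C3)] The joint ergodicity criterion of Berend and Bergelson \cite{BB} holds for commuting finitely generated multiplicative actions.
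\end{enumerate}
Beyond \cite{Ch}, work on (C2) has concerned the case $\ell=1$ and $S_{1,n}=R^{\Omega(n)}$; see Xiao \cite{X}, and also \cite{GXZ}. Scalar multiplicative weights were treated by Frantzikinakis and Host \cite{FH}. We prove all three conjectures.

\subsection{A mean ergodic theorem for mixed averages}

\begin{Definition}
Let $\mathcal G$ be a nilpotent group of transformations. A \emph{polynomial map} $\Z^d\to\mathcal G$ is a map $\bn\mapsto R_1^{P_1(\bn)}\cdots R_s^{P_s(\bn)}$, where $R_i\in\mathcal G$ and the $P_i$ are polynomials with integer coefficients. A \emph{Walsh sequence} on $\Z^d$ is a map
$$\Psi(\bn)=\gamma_1(\bn)F_1\cdots\gamma_m(\bn)F_m,$$
where $F_i\in L^\infty(X)$ and the $\gamma_i$ are polynomial maps into one nilpotent group.
\end{Definition}

\begin{Theorem}[Walsh \cite{Wa}; see also \cite{ZK}]\label{walsh}
The averages of a Walsh sequence along any F\o lner sequence in $\Z^d$ converge in $L^2$. The limit does not depend on the F\o lner sequence.
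\end{Theorem}

A map $a:\N\to\Z^d$ is \emph{completely additive} if $a(mn)=a(m)+a(n)$. We call it \emph{finitely generated} if it takes finitely many values on the primes. For a sequence $u$ and $\theta\in\Q/\Z$, put $\widehat u(\theta)=\E_ne(-n\theta)u(n)$, where $e(t)=e^{2\pi it}$.

\begin{Main}[Mixed mean ergodic theorem]\label{A}
Let $V$ and $\Psi$ be Walsh sequences on $\Z$ and $\Z^d$ respectively, on the same probability space. Their nilpotent groups may be unrelated. Let $a:\N\to\Z^d$ be completely additive and finitely generated, and put $\Phi=\Psi\circ a$. Then $\widehat\Phi(\theta)$ exists for every $\theta\in\Q/\Z$, and
\begin{equation}\label{parseval}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NV(n)\Phi(n)=\sum_{\theta\in\Q/\Z}\widehat V(\theta)\,\widehat\Phi(-\theta)\qquad\text{in }L^2(X).
\end{equation}
The series converges absolutely in $L^1(X)$.
\end{Main}

Given finitely generated actions $S_1,\dots,S_\ell$, partition the primes by the value of $(S_{1,p},\dots,S_{\ell,p})$, and let $a(n)$ record the number of prime factors of $n$ in each cell. Then each $S_{j,n}$ is a polynomial map evaluated at $a(n)$. This gives (C1) and (C2) at once.

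\begin{Corollary}
Suppose that $T_1,\dots,T_k$ generate a nilpotent group, and that the finitely generated actions $S_1,\dots,S_\ell$ generate another nilpotent group. Then the averages \eqref{mixed} converge in $L^2$ for all bounded $F_i,G_j$.
\end{Corollary}

These hypotheses cannot simply be dropped. Convergence fails for the rotation by $n^{i}$, which is not finitely generated, and it fails for solvable groups \cite{BL1}. Pointwise convergence fails already for $R^{\Omega(n)}$ \cite{Lo}.

The main step is an independence theorem that makes no reference to $\Psi$. Write $V_Q(b)=\E_nV(Qn+b)$.

\begin{Theorem}[Independence]\label{indep}
For $V$ and $a$ as in Theorem \ref{A},
$$\lim_{j\to\infty}\limsup_{N\to\infty}\sum_{\bk\in\Z^d}\bigg\|\frac1N\sum_{n\le N,\ a(n)=\bk}\big(V(n)-V_{j!}(n)\big)\bigg\|_2=0 .$$
\end{Theorem}

So, once its periodic part is removed, $V$ is orthogonal to every bounded function of $a(n)$. That function may depend on $N$ and on the point of $X$.

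\subsection{Joint ergodicity}

Following \cite{Ch,CKT}, we call multiplicative actions $S_1,\dots,S_\ell$ \emph{jointly pretentiously ergodic} if $\E_n\prod_jS_{j,n}G_j=\prod_j\int G_j\,d\mu$ for all bounded $G_j$. For $\ell=1$ we say \emph{pretentiously ergodic}. We write $\bS=S_1\times\dots\times S_\ell$ for the product action on $X^\ell$, and define $\bT$ likewise.

\begin{Main}[Joint ergodicity of multiplicative actions]\label{B}
Let $S_1,\dots,S_\ell$ be arbitrary commuting multiplicative actions. They are jointly pretentiously ergodic provided that
\begin{enumerate}
\item[\rm(i)] $S_iS_j^{-1}$ is pretentiously ergodic for all $i\ne j$, and
\item[\rm(ii)] $\bS$ is pretentiously ergodic.
\end{enumerate}
Condition {\rm(ii)} is always necessary. Condition {\rm(i)} is necessary if the actions are finitely generated.
\end{Main}

This contains (C3). Remark \ref{flow} shows that (i) is not necessary in general.

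As in \cite{Ch}, a Dirichlet character $\chi$ is a \emph{pretentious eigenvalue} of $S$ if $\sum_p\|S_pF-\chi(p)F\|_2^2/p<\infty$ for some non-zero $F\in L^2$.

\begin{Main}[Joint ergodicity of mixed families]\label{C}
Let $T_1,\dots,T_k$ generate a nilpotent group, and let the finitely generated actions $S_1,\dots,S_\ell$ generate another. Then
$$\E_n\prod_iT_i^nF_i\prod_jS_{j,n}G_j=\prod_i\int F_i\,d\mu\ \prod_j\int G_j\,d\mu$$
holds for all bounded $F_i,G_j$ if and only if the following hold:
\begin{enumerate}
\item[\rm(i)] the $T_i$ are jointly ergodic, and the $S_j$ are jointly pretentiously ergodic;
\item[\rm(ii)] there is no $q>1$ such that $e(1/q)$ is an eigenvalue of $\bT$ and some primitive character of conductor $q$ is a pretentious eigenvalue of $\bS$.
\end{enumerate}
\end{Main}

The case $k=\ell=1$ is \cite[Theorem B]{Ch}.

\subsection{An application of Theorem \ref{A}}

For $a=\Omega$ there is no congruence obstruction at all.

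\begin{Corollary}\label{omega}
For Walsh sequences $V,\Psi$ on $\Z$ we have $\E_nV(n)\Psi(\Omega(n))=\E_nV(n)\cdot\E_n\Psi(n)$. Consequently, let $\gamma_i$ and $\gamma_j'$ be finitely many polynomial maps from $\Z$ into two nilpotent groups, all equal to the identity at $0$. If $\mu(A)>0$, then
$$\E_n\int\one_A\prod_i\gamma_i(n)\one_A\prod_j\gamma'_j(\Omega(n))\one_A\,d\mu>0 .$$
\end{Corollary}

Furstenberg's correspondence principle now gives the following.

\begin{Corollary}
Let $E\subseteq\Z^s$ have positive upper Banach density. Let $P_1,\dots,P_k,P'_1,\dots,P'_\ell:\Z\to\Z^s$ be integer polynomials vanishing at $0$. For a set of $n$ of positive lower density, $E$ contains a configuration
$$\{m,\ m+P_1(n),\dots,m+P_k(n),\ m+P'_1(\Omega(n)),\dots,m+P'_\ell(\Omega(n))\}.$$
\end{Corollary}

\subsection{Proof ideas}

\textbf{Theorem \ref{A}.} A K\'atai-type inequality reduces Theorem \ref{indep} to estimating $\E_r\langle V(rp),V(rp')\rangle$ for typical primes $p,p'$. Here $r$ is much larger than the primes, so $V$ is tested only along lines through the origin. We reverse the sizes of the variables. Theorem \ref{walsh} holds along every F\o lner sequence and the primes are Gowers uniform, so the limits in $r$ and in $p,p'$ can be exchanged. After the exchange, only finitely many coordinates of $V$ in an orthonormal basis matter. Each coordinate is a scalar correlation sequence and is therefore close to a nilsequence. On the multiplicative side, Hal\'asz's theorem shows that the law of $a(n)$ is asymptotically translation invariant, apart from the effect of a thin set of primes. Theorem \ref{walsh} then applies to it.

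\textbf{Theorems \ref{B} and \ref{C}.} We follow the induction of Berend and Bergelson. In place of van der Corput's lemma we use a Hilbert space version of the inequality in Daboussi's proof of the prime number theorem \cite{Da}. It needs no finite generation.

\section{Preliminaries}

The letters $p,p',p''$ denote primes, and $W=\prod_{p\le w}p$. We write $\E_p$ for the limit of the averages over primes up to $N$. We write $\E_n^W$ for the limit of the averages over $n\le N$ coprime to $W$.

\subsection{Polynomial correlations}

A \emph{basic correlation} is a function $\bn\mapsto\int\Psi(\bn)\,d\mu$, where $\Psi$ is a Walsh sequence on $\Z^s$ on any probability space. Let $\CC_s$ be the uniform closure of the span of these functions. Taking product spaces shows that $\CC_s$ is an algebra. It contains the periodic functions, and these classes are stable under conjugation and integer polynomial substitutions. By Theorem \ref{walsh}, each element of $\CC_s$ has the same mean along all F\o lner sequences. Nilsequences belong to $\CC_1$ \cite[Proposition 2.4]{Fr}.

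Put $\Delta_mb(n)=b(n)\overline{b(n+m)}$, and let $U^s[N]$ denote the Gowers norms. Let $\mathbf I=(I_j)$ be a sequence of intervals with lengths tending to infinity, along which a bounded sequence $b$ admits correlations. The seminorms of Host and Kra \cite{HK} satisfy
$$\|b\|_{\mathbf I,1}\ge\lim_j|\E_{n\in I_j}b(n)|,\qquad\|b\|_{\mathbf I,s+1}^{2^{s+1}}=\E_m\|\Delta_mb\|_{\mathbf I,s}^{2^s}.$$
For commuting transformations, the next lemma is in \cite{FHK,Fr}.

\begin{Lemma}\label{gowers}
Let $C$ be a basic correlation on $\Z$ formed from functions bounded by $1$. There is $c\in\N$, depending only on the number of factors, the nilpotency class and the degrees, such that:
\begin{enumerate}
\item[\rm(i)] if $|b|\le(\log N)^2$ on $[1,N]$, then $|\E_{n\le N}b(n)C(n)|\ll_c\|b\|_{U^{c+1}[N]}+o(1)$, where the $o(1)$ depends only on $c$ and $N$;
\item[\rm(ii)] for $b$ and $\mathbf I$ as above, $\limsup_j|\E_{n\in I_j}b(n)C(n)|\ll_c\|b\|_{\mathbf I,c+1}$.
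\end{enumerate}
\end{Lemma}

\begin{proof}
We use Walsh's notion of complexity. Put $\langle g|h\rangle_m(n)=g(n)g(n+m)^{-1}h(n+m)$. For $m\geq1$, the $m$-reduction of a system $(g_1,\dots,g_j)$ is
$$(g_1,\dots,g_{j-1},\langle g_j|1\rangle_m,\langle g_j|g_1\rangle_m,\dots,\langle g_j|g_{j-1}\rangle_m).$$
Order and repetitions are ignored. The system $(1)$ has complexity $0$. A system has complexity at most $c$ if, in some ordering, all its reductions have complexity at most $c-1$. By \cite[Theorem 4.2]{Wa}, a system of polynomial maps has complexity bounded in terms of the parameters in the statement.

For finitely supported $b$, let $\Gamma_c(b)$ be the supremum of $|\sum_nb(n)\int f_0\prod_{i=1}^jg_i(n)f_i\,d\mu|$ over systems of complexity at most $c$ and functions bounded by $1$. Then $\Gamma_0(b)\le|\sum_nb(n)|$. In general the integral equals $\int f_j\,u(n)\,d\mu$, where $u(n)=g_j(n)^{-1}\big(f_0\prod_{i<j}g_i(n)f_i\big)$. Applying $g_j(n)$ inside the integral shows that $\langle u(n),u(n+m)\rangle$ is an integral of the same form for the $m$-reduction. By Cauchy--Schwarz,
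$$\Gamma_c(b)^2\le\sum_n|b(n)|^2+2\sum_{m\ge1}\Gamma_{c-1}(\Delta_mb).$$
Extend $b$ in (i) by zero. Iteration gives
$$(\Gamma_c(b)/N)^{2^c}\ll_c\E_{m_1,\dots,m_c\le N}\Big|\frac1N\sum_n\Delta_{m_1}\cdots\Delta_{m_c}b(n)\Big|+\frac{(\log N)^{O_c(1)}}N,$$
and one more use of Cauchy--Schwarz proves (i).

For (ii), define $\Gamma_c$ using $\limsup_j|\E_{n\in I_j}|$ in place of the sum. Van der Corput's inequality, applied to $b(n)u(n)$, gives $\Gamma_c(b)^2\ll\limsup_H\E_{m\le H}\Gamma_{c-1}(\Delta_mb)$. Induction on $c$ finishes the proof.
\end{proof}

\begin{Lemma}\label{nilapprox}
For $C\in\CC_1$ and $\varepsilon>0$ there is a nilsequence $\psi(n)=f(g^ny)$, with $f$ continuous on a nilmanifold, such that $\E_n|C(n)-\psi(n)|^2\le\varepsilon$.
\end{Lemma}

\begin{proof}
We may assume that $C$ is basic. By \cite[Theorem 1.3]{Fr}, the conclusion holds for any bounded sequence with two properties: it satisfies an estimate as in Lemma \ref{gowers}(ii), and its product with every nilsequence has a mean along all sequences of intervals of growing length. The second property holds because $\CC_1$ is an algebra containing the nilsequences.
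\end{proof}

\begin{Lemma}\label{primes}
Let $C\in\CC_s$ and $\varepsilon>0$. For all sufficiently large $w$,
$$\limsup_{N\to\infty}\ \sup_{\bn\in\Z^{s-1}}\big|\E_{p\le N}C(p,\bn)-\E_{m\le N,\,(m,W)=1}C(m,\bn)\big|\le\varepsilon .$$
\end{Lemma}

\begin{proof}
We argue as in \cite{FHK}, and may assume that $C$ is basic. Let $\Lambda'(n)=\log n$ for prime $n$, and $\Lambda'(n)=0$ otherwise. By the prime number theorem we may replace the first average by $\E_{n\le N}\Lambda'(n)C(n,\bn)$. Split it into classes $r$ modulo $W$. Apply Lemma \ref{gowers}(i) to $m\mapsto C(Wm+r,\bn)$, noting that $c$ does not depend on $W$, $r$ or $\bn$. The theorem of Green, Tao and Ziegler \cite{GT,GTZ} gives
$$\lim_{w\to\infty}\limsup_{N\to\infty}\max_{r\le W,\,(r,W)=1}\Big\|\frac{\phi(W)}W\Lambda'(W\cdot+r)-1\Big\|_{U^{c+1}[N]}=0,$$
and the lemma follows.
\end{proof}

The next lemma extends to primes a Fubini principle of Bergelson and Leibman \cite{BL2}.

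\begin{Lemma}[Exchange of means]\label{exchange}
Let $C\in\CC_s$. Average each variable over the integers, over the integers coprime to a given modulus, or over the primes. Take the limits in any order, possibly several at once. The resulting limit exists and does not depend on the order. If $\varepsilon$ and $W$ are as in Lemma \ref{primes} for one of the variables, then interchanging $\E_p$ and $\E^W$ in that variable alters the value by at most $\varepsilon$. This holds uniformly when some other variables are held fixed.
\end{Lemma}

\begin{proof}
Suppose first that no variable runs over the primes. Coprimality conditions are periodic and can be absorbed into $C$. We show, by induction on the number of successive limits, that the iterated limit is the F\o lner mean. Take growing boxes $B_j$ in the outermost variables. Choose growing boxes $B_j'$ in the other variables so that, at each point of $B_j$, the average over $B_j'$ is within $1/j$ of the inner limit. Then $B_j\times B_j'$ is a F\o lner sequence, which proves the claim.

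The estimate in Lemma \ref{primes} is uniform in the other variables, so it survives averages and limits in them. Working outwards, we can therefore replace each prime average by $\E^W$ at a cost of at most $\varepsilon$. Letting $\varepsilon\to0$ proves existence and independence of the order. For the last assertion, put the variable in question innermost.
\end{proof}

\subsection{An orthogonality criterion}

Fix a finitely generated completely additive $a$. For a bounded sequence $u$ in a Hilbert space, put
$$\|u\|_a=\limsup_{N\to\infty}\sum_{\bk}\bigg\|\frac1N\sum_{n\le N,\ a(n)=\bk}u(n)\bigg\| .$$
This is a seminorm, bounded by $\limsup_N\E_{n\le N}\|u(n)\|$. The following is a variant of K\'atai's criterion \cite{Ka}; compare \cite{BR,Ch}.

\begin{Lemma}\label{katai}
Suppose that $\|u(n)\|\le1$ and that $D(p,p')=\E_r\langle u(rp),u(rp')\rangle$ exists for all $p,p'$. Then
$$\|u\|_a^2\ll_a\limsup_{P\to\infty}\E_{p,p'\le P}|D(p,p')| .$$
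\end{Lemma}

\begin{proof}
Let $\delta$ exceed the limsup, and let $J_j$ be the set of primes in $(2^j,2^{j+1}]$. Let $J$ be a finite union of sets $J_j$ with $j$ large, and put $L=\sum_{p\in J}1/p$. Then $\E_n|1-L^{-1}\sum_{p\in J}\one_{p|n}|^2\le1/L$. Split each $J_j$ into classes $J_{j,c}$ on which $a$ is constant. For fixed $r$, all the integers $rp$ with $p\in J_{j,c}$ have the same value of $a$. Hence
$$\|u\|_a\le L^{-1/2}+\limsup_{N\to\infty}\frac1{LN}\sum_j\sum_c\sum_{r\le N/2^j}\bigg\|\sum_{p\in J_{j,c},\ rp\le N}u(rp)\bigg\| .$$
Apply Cauchy--Schwarz in $(c,r)$. The contribution of $j$ is
$$\ll_a\frac1{L2^j}\Big(\sum_{p,p'\in J_j}|D(p,p')|\Big)^{1/2}\le\frac{\sqrt\delta\,\pi(2^{j+1})}{L2^j}\ll\frac{\sqrt\delta}L\sum_{p\in J_j}\frac1p .$$
Sum over $j$ and let $L\to\infty$.
\end{proof}

\subsection{Multiplicative functions}

Put $\D(f,g;N)^2=\sum_{p\le N}(1-\operatorname{Re}f(p)\overline{g(p)})/p$ and $\D(f,g)=\D(f,g;\infty)$. We use two forms of Hal\'asz's theorem for a completely multiplicative $f$ with $|f|\le1$ \cite[Chapter III.4]{Te}. First,
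\begin{equation}\label{halq}
|\E_{n\le N}f(n)|\ll(1+M)e^{-M}+(\log N)^{-1/2},\qquad M=\min_{|t|\le\log N}\D(f,n^{it};N)^2 .
\end{equation}
Second, $\E_nf(n)=0$ unless $\D(f,n^{it})<\infty$ for some real $t$. In that case
\begin{equation}\label{hala}
\E_{n\le N}f(n)=\frac{N^{it}}{1+it}\prod_{p\le N}\Big(1-\frac1p\Big)\Big(1-\frac{f(p)}{p^{1+it}}\Big)^{-1}+o(1),
\end{equation}
and the modulus of the product tends to a positive limit.

Let $\CM$ be the compact group of completely multiplicative functions of modulus one. Let $\CP$ be its Borel subgroup of functions with $\D(f,n^{it})<\infty$ for some $t$. The following lemma is proved in the appendix.

\begin{Lemma}\label{dist}
If $f\in\CM$ takes at most $d$ values on the primes, then for $N\geq16$ and $|t|\le\log N$,
$$\D(f,n^{it};N)^2\ge c_d\,\D(f,1;N)^2-O_d(1),\qquad c_d>0 .$$
In particular, if such an $f$ lies in $\CP$, then $\D(f,1)<\infty$.
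\end{Lemma}

\section{Proof of Theorem \ref{indep}}

Call a bounded sequence $u$ in a Hilbert space \emph{admissible} if $(m,n)\mapsto\langle u(m),u(n)\rangle$ is the restriction to $\N^2$ of an element of $\CC_2$. Walsh sequences are admissible, and so is $u\otimes\overline u$ when $u$ is.

If $u$ is admissible, then every coordinate $\langle u(n),H\rangle$ extends to an element of $\CC_1$. Indeed, one may take $H$ in the closed span of the values of $u$ and approximate. Also $u_Q(b)=\E_nu(Qn+b)$ exists in norm: the squared distance between two partial averages expands into four averages over rectangles, all with the same limit. Define
$$\|u\|_\per^2=\sup_Q\E_{b\le Q}\|u_Q(b)\|^2 .$$

The first proposition is the key step. It says that averaging an admissible sequence over prime dilates leaves only its periodic part.

\begin{Proposition}\label{key}
If $u$ is admissible, then $\E_{p,p'}\E_r\langle u(rp),u(rp')\rangle\le\|u\|_\per^2$.
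\end{Proposition}

\begin{proof}
The function $K(d,r,m,m')=\langle u(drm),u(drm')\rangle$ extends to an element of $\CC_4$. Given $\varepsilon>0$, choose $W$ as in Lemma \ref{primes} for each of the last three variables. Every integer is uniquely $dr$, where $d$ has all its prime factors at most $w$ and $(r,W)=1$. The integers with a given $d$ form a periodic set of density $\rho_d=\phi(W)/(Wd)$, and $\sum_d\rho_d=1$. So the left side of the proposition equals
$$\sum_d\rho_d\,\E_{p,p'}\E^W_rK(d,r,p,p').$$
By Lemma \ref{exchange}, the mean belonging to $d$ is within $3\varepsilon$ of
\begin{equation}\label{swapped}
\E_{p''}\E^W_m\E^W_{m'}K(d,p'',m,m')=\E_{p''}\big\|\E_m^Wu(dp''m)\big\|^2 .
\end{equation}

Put $v(n)=u(dn)\one_{(n,W)=1}$. The functions $\one_{p|n}-1/p$ are pairwise orthogonal with respect to $\E_n$. Bessel's inequality therefore gives Elliott's inequality
$$\sum_p\frac1p\big\|\E_mv(pm)-\E_mv(m)\big\|^2\le\sup_n\|v(n)\|^2 .$$
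The mean over $p''$ in \eqref{swapped} exists, so it can be computed with the weights $1/p''$. It thus equals $\|\E^W_mu(dm)\|^2$. Finally, $\sum_d\rho_d\|\E_m^Wu(dm)\|^2\le\|u\|_\per^2$, by Jensen's inequality applied to any finite number of the disjoint periodic sets above. Let $\varepsilon\to0$.
\end{proof}

The next lemma is a uniform version of the nilsystem case of \cite[Theorem C]{BR}.

\begin{Lemma}\label{nil}
For a nilsequence $\psi(n)=f(g^ny)$ there is $Q$ such that $\psi^\circ=\psi-\psi_Q$ satisfies $\|\psi^\circ\|_\per=\|\psi^\circ\|_a=0$.
\end{Lemma}

\begin{proof}
Choose $Q$ so that each sequence $(g^{Qn+b}y)_n$ is dense in a connected subnilmanifold $Y_b$. It then equidistributes in $Y_b$ along every progression. Hence $\psi_Q(b)=\int_{Y_b}f$ and $\|\psi^\circ\|_\per=0$. By Lemmas \ref{katai} and \ref{exchange} and Cauchy--Schwarz, it remains to show that
$$\psi^\circ(rm)\,\overline{\psi^\circ(rm')}\,\overline{\psi^\circ(r'm)}\,\psi^\circ(r'm')$$
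has mean zero when the four variables run over fixed classes modulo any multiple of $Q$.

Write the four products as $n_j=Q\nu_j+b_j$, where the $b_j$ are fixed. We claim that $(g^{n_j}y)_{j\le4}$ equidistributes in $\prod_jY_{b_j}$. By Leibman's criterion \cite{Le2}, a polynomial orbit on a connected nilmanifold $G/\Gamma$ equidistributes if its projection to the torus $[G^\circ,G^\circ]\backslash G/\Gamma$ does. On the torus attached to $Y_{b_j}$, the element $g^Q$ acts as a unipotent affine map \cite{FK}. A non-trivial character of that torus therefore takes the value $e(R_j(\nu_j))$, where $R_j$ is a real polynomial. Since the orbit is dense, $R_j$ has an irrational non-constant coefficient.

The positive powers of $rm$, $rm'$, $r'm$ and $r'm'$ are all distinct monomials. So, for a non-trivial character of the product torus, the total phase has an irrational non-constant coefficient as a polynomial in $r,r',m,m'$. This property is preserved by rational affine changes of variables. Weyl's theorem proves the claim, and the lemma follows.
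\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
We may assume that $\|V(n)\|_2\le1$. Let $(H_i)$ be an orthonormal basis, and put $v_i(n)=\langle V(n),H_i\rangle$. Then $v_i\in\CC_1$ and $\sum_i\E_n|v_i(n)|^2\le1$. Given $0<\varepsilon<1$, choose $I\geq 1$ with $\sum_{i>I}\E_n|v_i(n)|^2\le\varepsilon$, and set
$$V'=V-\sum_{i\le I}v_iH_i,\qquad U=V'\otimes\overline{V'} .$$
Both sequences are admissible. The sequence $V'$ need not be small in mean square, because the sum over $i$ does not commute with the limit in $n$.

Let $\tau(Q,b)=\sum_{i>I}\E_n|v_i(Qn+b)|^2$. Then $\tau(Q,b)\le1$ and $\E_{b\le Q}\tau(Q,b)\le\varepsilon$. By Cauchy--Schwarz,
$$\|V'_Q(b)\|^2\le\tau(Q,b),\qquad\|U_Q(b)\|^2=\sum_{i,i'>I}\big|\E_n(v_i\overline{v_{i'}})(Qn+b)\big|^2\le\tau(Q,b)^2 .$$
Thus $\|V'\|_\per^2\le\varepsilon$ and $\|U\|_\per^2\le\varepsilon$. Proposition \ref{key}, applied to $U$, gives
$$\E_{p,p'}\E_r|\langle V'(rp),V'(rp')\rangle|^2\le\varepsilon .$$
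Lemma \ref{katai} now gives $\|V'\|_a\ll_a\varepsilon^{1/4}$.

For $i\le I$, Lemma \ref{nilapprox} provides a nilsequence $\psi_i$ with $\E_n|v_i-\psi_i|^2\le(\varepsilon/I)^2$. Both seminorms of $v_i-\psi_i$ are then at most $\varepsilon/I$. Applying Lemma \ref{nil} to each $\psi_i$, we obtain a decomposition $V=P+R$, where $P$ has some period $Q_0$ and $\|R\|_a+\|R\|_\per\ll_a\varepsilon^{1/4}$. If $Q_0\mid Q$, then $V-V_Q=R-R_Q$. Hence
$$\|V-V_Q\|_a\le\|R\|_a+\|R\|_\per\ll_a\varepsilon^{1/4}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{The law of the numbers of prime factors}

Partition the primes into sets $\mathcal T,\mathcal Q_1,\dots,\mathcal Q_h$, where the reciprocal sum converges over $\mathcal T$ and diverges over each $\mathcal Q_i$. For $\bk\in\Z^h$, let $\pi_N(\bk)$ be the proportion of $n\le N$ that have no prime factor in $\mathcal T$ and exactly $k_i$ prime factors in $\mathcal Q_i$ for each $i$, counted with multiplicity. The total mass of $\pi_N$ tends to $\rho=\prod_{p\in\mathcal T}(1-1/p)>0$.

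Precise local laws of this kind are due to Hal\'asz and Tenenbaum \cite{Te2}, and related stability estimates are used in \cite{CKT}. We give a short proof of the form we need, which makes no assumption on the relative sizes of the $\mathcal Q_i$.

\begin{Proposition}\label{reiter}
For each standard basis vector $\mathbf e_j$, we have $\sum_\bk|\pi_N(\bk+\mathbf e_j)-\pi_N(\bk)|\to0$ as $N\to\infty$.
\end{Proposition}

\begin{proof}
Put $E_i=\sum_{p\in\mathcal Q_i,\,p\le N}1/p$. Then $E_i\to\infty$ and $E_i\ll\log\log N$. The Fourier transform of $\pi_N$ at $\theta\in(\mathbb R/\Z)^h$ is $\E_{n\le N}f(n)$, where $f$ is completely multiplicative, equal to $e(\theta_i)$ on $\mathcal Q_i$ and to $0$ on $\mathcal T$. Changing $f$ to $1$ on $\mathcal T$ alters squared distances by $O(1)$. So \eqref{halq} and Lemma \ref{dist} give
$$|\widehat{\pi_N}(\theta)|\ll\exp\Big(-c\sum_iE_i\|\theta_i\|_{\mathbb R/\Z}^2\Big)+(\log N)^{-1/2}.$$
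By Parseval's identity,
$$\sum_\bk|\pi_N(\bk+\mathbf e_j)-\pi_N(\bk)|^2\ll E_j^{-1}\prod_iE_i^{-1/2}+\frac1{\log N}.$$
Fix $K\geq2$ and consider the box $|k_i-E_i|\le K\sqrt{E_i}$. By the Tur\'an--Kubilius inequality, the terms outside the box contribute $O(K^{-2})$ to the sum in the proposition. The box has $O(K^h\prod_iE_i^{1/2})$ points, so by Cauchy--Schwarz the terms inside it contribute $o(1)$. Let $K\to\infty$.
\end{proof}

\begin{Lemma}\label{progressions}
Let $\Phi=\Psi\circ a$ be as in Theorem \ref{A}. Then $\Phi_Q(b)=\E_n\Phi(Qn+b)$ exists for all $Q$ and $b$. If $a=\Omega$, it equals $\E_n\Psi(n)$.
\end{Lemma}

\begin{proof}
Partition the primes by the pair $(a(p),\,p\bmod Q)$. Let $\mathcal T$ be the union of the cells with convergent reciprocal sum. Let $\mathcal Q_1,\dots,\mathcal Q_h$ be the other cells, with values $(a_i,c_i)$. The $c_i$ are units modulo $Q$. For $s$ composed of primes in $\mathcal T$, put
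$$\Psi_s(\bk)=\one_{s\prod_ic_i^{k_i}\equiv b\ (Q)}\ \Psi\Big(a(s)+\sum_ik_ia_i\Big).$$
Then
$$\frac1N\sum_{n\le N,\ n\equiv b\ (Q)}\Phi(n)=\sum_{s\le N}\frac{\lfloor N/s\rfloor}N\sum_\bk\pi_{\lfloor N/s\rfloor}(\bk)\Psi_s(\bk).$$
On each coset of $(\phi(Q)\Z)^h$, the function $\Psi_s$ is a Walsh sequence. By Theorem \ref{walsh}, its averages over the boxes $\bk+[1,H]^h$ converge, uniformly in $\bk$, to a limit $L_s$. By Proposition \ref{reiter}, we may replace $\Psi_s$ by these averages, for any fixed $H$, at a cost of $o(1)$. So the inner sum tends to $\rho L_s$. Since $\sum_s1/s<\infty$, dominated convergence proves the first assertion.

If $a=\Omega$, one of the cells has $(a_i,c_i)=(1,1)$. Averaging in that coordinate alone leaves the congruence unchanged, and replaces the factor $\Psi$ by $\E_n\Psi(n)$ in the limit. This proves the second assertion.
\end{proof}

\subsection{Conclusion of the proof}

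\begin{proof}[Proof of Theorem \ref{A}]
The coefficients $\widehat\Phi(\theta)$ exist by Lemma \ref{progressions}. Grouping the integers by the value of $a(n)$ gives
$$\limsup_{N\to\infty}\big\|\E_{n\le N}(V(n)-V_Q(n))\Phi(n)\big\|_2\le\|V-V_Q\|_a\,\sup_\bk\|\Psi(\bk)\|_\infty .$$
By Theorem \ref{indep}, the right side tends to $0$ along $Q=j!$. For fixed $Q$ the functions $V_Q(b)$ are bounded, so
$$\E_nV_Q(n)\Phi(n)=\E_{b\le Q}V_Q(b)\Phi_Q(b)=\sum_{Q\theta=0}\widehat V(\theta)\widehat\Phi(-\theta).$$
The averages in \eqref{parseval} therefore form a Cauchy sequence, and their limit is the limit of these finite sums. By Bessel's inequality, $\sum_\theta\|\widehat V(\theta)\|_2^2$ and $\sum_\theta\|\widehat\Phi(\theta)\|_2^2$ are finite. Hence the series converges absolutely in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{omega}]
By Lemma \ref{progressions}, only $\theta=0$ contributes to \eqref{parseval}, and it gives the stated product. For the second assertion, let $f=\E_n\prod_i\gamma_i(n)\one_A$ and $A_0=A\cap\{f=0\}$. If $\mu(A_0)>0$, Leibman's nilpotent Szemer\'edi theorem \cite{Le1} gives
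$$0<\E_n\int\one_{A_0}\prod_i\gamma_i(n)\one_{A_0}\,d\mu\le\int_{A_0}f\,d\mu=0,$$
which is impossible. So $f>0$ almost everywhere on $A$. The same holds for $f'=\E_n\prod_j\gamma'_j(n)\one_A$. The limit in question is $\int_Aff'\,d\mu>0$.
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

For a multiplicative action $S$, let $\sigma_F$ be the spectral measure of $F$ on $\CM$, so that $\langle S_nF,F\rangle=\int f(n)\,d\sigma_F(f)$. For $\chi\in\CM$, Hal\'asz's theorem gives
\begin{equation}\label{spec}
\E_n\chi(n)S_nF=0\quad\Longleftrightarrow\quad\sigma_F(\overline\chi\CP)=0 .
\end{equation}
We write $\bF=F_1\otimes\dots\otimes F_\ell$.

\subsection{A substitute for van der Corput's lemma}

\begin{Lemma}\label{daboussi}
Let $S_1,\dots,S_\ell$ be multiplicative actions such that
\begin{equation}\label{weak}
\E_n\int\prod_jS_{j,n}G_j\,d\mu=\prod_j\int G_j\,d\mu\qquad\text{for all bounded }G_j .
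\end{equation}
Let $\chi\in\CM$ and $|F_j|\le1$. If $\E_n\chi(n)\bS_n\bF=0$, then $\E_n\chi(n)\prod_jS_{j,n}F_j=0$.
\end{Lemma}

\begin{proof}
Put $u(n)=\chi(n)\prod_jS_{j,n}F_j$ and $v(n)=\chi(n)\bS_n\bF$. The identity \eqref{weak} also holds along the multiples of any integer $d$, as one sees by replacing $G_j$ with $S_{j,d}G_j$. By inclusion--exclusion, it holds along the integers coprime to $W$ in any interval $(\alpha N,\beta N]$. As $r$ runs over such a set, the mean of $\langle u(mr),u(m'r)\rangle$ therefore tends to $\langle v(m),v(m')\rangle$.

Call $m$ \emph{smooth} if all its prime factors are at most $w$. Put $\delta=\phi(W)/W$ and $Z(t)=\sum_{m\le t,\ m\text{ smooth}}v(m)$. Write $n=mr$ with $m$ smooth and $(r,W)=1$, and group the $r$ by $t=\lfloor N/r\rfloor$. For fixed $t$ there are $(1+o(1))\delta N/(t(t+1))$ such $r$. By Cauchy--Schwarz, the mean of $\|\sum_{m\le t,\ m\text{ smooth}}u(mr)\|_2$ over them is at most $\|Z(t)\|_2+o(1)$. The values $t>t_0$ contribute at most $N\sum_{m\text{ smooth}}\min(1/m,1/t_0)$, and this sum tends to $0$ as $t_0\to\infty$. We obtain Daboussi's inequality
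\begin{equation}\label{dab}
\limsup_{N\to\infty}\|\E_{n\le N}u(n)\|_2\le\delta\int_1^\infty\|Z(t)\|_2\,\frac{dt}{t^2}.
\end{equation}

Write $\|\sum_{m\le t}v(m)\|_2=t\eta(t)$, so that $\eta(t)\to0$. The identity $v(dm)=\chi(d)\bS_dv(m)$ and inclusion--exclusion give
$$\|Z(t)\|_2\le\sum_{d\le t,\ (d,W)=1}\frac td\,\eta(t/d).$$
Fix $K>1$. By Mertens' theorem, the range $t\le w^K$ contributes to \eqref{dab} at most
$$\delta\sum_{d\le w^K,\ (d,W)=1}\frac1d\int_1^{w^K}\eta(s)\frac{ds}s\ll\frac K{\log w}\int_1^{w^K}\eta(s)\frac{ds}s,$$
which tends to $0$ as $w\to\infty$. For large $w$, the range $t>w^K$ contributes at most
$$\delta\sum_{m\text{ smooth}}\min(m^{-1},w^{-K})\le\delta e^{-K}\sum_{m\text{ smooth}}m^{-1+1/\log w}\ll e^{-K}.$$
Let $w\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Eigenfunctions}

\begin{Lemma}\label{eigen}
Let $S_1,\dots,S_\ell$ each be pretentiously ergodic, and let $f\in\CM$. Suppose that $\sigma_\bF(f\CP)>0$ for the action $\bS$. Then each $S_j$ has an eigenfunction $H_j$, with eigenvalue $g_j\in\CM$, such that $|H_j|=1$, $\langle F_j,H_j\rangle\ne0$ and $g_1\cdots g_\ell\in f\CP$.
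\end{Lemma}

\begin{proof}
The measure $\sigma_\bF$ is the convolution of the $\sigma_{F_j}$. Each $\sigma_{F_j}$ charges at most countably many cosets of $\CP$. By Fubini's theorem, its remaining part contributes nothing to $\sigma_\bF(f\CP)$. So there are cosets $f_j\CP$ of positive $\sigma_{F_j}$-measure whose product is $f\CP$. Spectral subspaces are invariant. It therefore suffices to show that, for a pretentiously ergodic $S$, any non-zero spectral subspace of a coset $f\CP$ is spanned by one function of modulus one.

Let $I$ be the set of integers in $(N,(1+\eta)N]$ coprime to $W$. We take the limits $N\to\infty$, $w\to\infty$ and $\eta\to0$, in that order. If $\D(g,n^{it})<\infty$, then \eqref{hala}, applied to $g\one_{(n,W)=1}$, gives
$$\lim_{N\to\infty}|\E_{n\in I}g(n)|=\frac{|(1+\eta)^{1+it}-1|}{\eta|1+it|}\prod_{p>w}\Big|\frac{1-1/p}{1-g(p)p^{-1-it}}\Big| .$$
This tends to $1$ in the remaining limits. So, for $F$ in the spectral subspace, dominated convergence gives
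$$\E_{m,n\in I}\big\|\overline{f(m)}S_mF-\overline{f(n)}S_nF\big\|_2^2=2\int\big(1-|\E_{n\in I}\overline{f(n)}g(n)|^2\big)\,d\sigma_F(g)\to0 .$$
Let $F'$ also lie in the subspace, and put $G=F\overline{F'}$. Then $\E_{m,n\in I}\|S_mG-S_nG\|_1\to0$. On the other hand, pretentious ergodicity and inclusion--exclusion give $\E_{n\in I}S_nG\to\int G\,d\mu$ in $L^1$ as $N\to\infty$. Hence $\|G-\int G\,d\mu\|_1=0$. So every product $F\overline{F'}$ is constant, which proves the claim.
\end{proof}

A pretentiously ergodic action is ergodic, so its non-constant eigenfunctions have integral zero. Elementary tensors with at least one factor of integral zero span the orthogonal complement of the constants. Combining these facts with \eqref{spec} and Lemma \ref{eigen} gives the following.

\begin{Corollary}\label{product}
Let $S_1,\dots,S_\ell$ each be pretentiously ergodic. Then $\bS$ fails to be pretentiously ergodic if and only if the $S_j$ have eigenfunctions $H_j$ of modulus one, not all constant, whose eigenvalues have product in $\CP$.
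\end{Corollary}

\subsection{Proof of Theorem \ref{B}}

We prove sufficiency by induction on $\ell$, the case $\ell=1$ being trivial. By (ii), each $S_j$ is pretentiously ergodic. Put $R_j=S_jS_1^{-1}$ for $2\le j\le\ell$. These actions are pretentiously ergodic and satisfy (i).

Suppose that they do not satisfy (ii). Corollary \ref{product} then gives eigenfunctions $H_j$ of $R_j$, of modulus one and not all constant, with eigenvalues satisfying $\prod_{j\ge2}g_j\in\CP$. Since $R_j$ is ergodic and commutes with $S_1$, the function $H_j$ is also an eigenfunction of $S_1$, say with eigenvalue $h_j$. It is then an eigenfunction of $S_j$ with eigenvalue $g_jh_j$. The function $H_1=\overline{H_2\cdots H_\ell}$ is an eigenfunction of $S_1$ with eigenvalue $\overline{h_2\cdots h_\ell}$. The product of these $\ell$ eigenvalues is $\prod_{j\ge2}g_j\in\CP$. By Corollary \ref{product}, this contradicts (ii).

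By induction, $R_2,\dots,R_\ell$ are jointly pretentiously ergodic. Applying $S_{1,n}^{-1}$ inside the integral gives \eqref{weak}. If some $F_j$ has integral zero, then $\E_n\bS_n\bF=0$ by (ii), and so $\E_n\prod_jS_{j,n}F_j=0$ by Lemma \ref{daboussi}. Multilinearity completes the proof of sufficiency.

Conversely, suppose that the actions are jointly pretentiously ergodic. Then each of them is pretentiously ergodic. If (ii) failed, Corollary \ref{product} would give $\prod_jS_{j,n}H_j=g(n)\prod_jH_j$ with $g\in\CP$ and $\prod_j\int H_j\,d\mu=0$. By \eqref{hala} the averages of this sequence do not tend to zero, a contradiction. Finally, the averages of $S_{i,n}S_{j,n}^{-1}F$ converge weakly to $\int F\,d\mu$. For finitely generated actions they converge in norm by Theorem \ref{A}, and this gives (i).\qed

\begin{Remark}\label{flow}
Let a transformation $T$ and a flow $(U_t)$ form an action of $\Z\times\mathbb R$ with Lebesgue spectrum. Put $S_{1,n}=T^{\Omega(n)}$ and $S_{2,n}=T^{\Omega(n)}U_{\log n}$. The flow is mixing, so \eqref{weak} holds. On functions of integral zero, the spectral measures of $S_1\times S_2$ are carried by the functions $e(\alpha\Omega(n))n^{it}$ with $\alpha\ne0$. None of these lies in $\CP$, by Lemma \ref{dist}. So Lemma \ref{daboussi} shows that $S_1,S_2$ are jointly pretentiously ergodic. However, $S_{2,n}S_{1,n}^{-1}=U_{\log n}$ is not pretentiously ergodic, by \eqref{spec}.
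\end{Remark}

\subsection{Proof of Theorem \ref{C}}

Taking constant functions shows that (i) is necessary, so we assume it. Put $V(n)=\prod_iT_i^nF_i$ and $\Phi(n)=\prod_jS_{j,n}G_j$. Let $\Theta$ be the set of $\theta\in\Q/\Z$ for which $e(\theta)$ is an eigenvalue of $\bT$. The eigenvalues of $\bT$ are the products of eigenvalues of the ergodic maps $T_i$, so $\Theta$ is a group.

If $\theta\in\Theta\setminus\{0\}$, we can choose eigenfunctions $F_i$ of modulus one, not all constant, with $V(n)=e(n\theta)\prod_iF_i$. If $\theta\notin\Theta$, then $\widehat V(\theta)=0$ for every choice of the $F_i$. Indeed, joint ergodicity gives $\E_n\langle V(n+m),V(n+m')\rangle=\langle\bT^m\bF,\bT^{m'}\bF\rangle$. Hence $\|\widehat V(\theta)\|_2\le\|\E_{m\le M}e(-m\theta)\bT^m\bF\|_2$ for every $M$, and the right side tends to zero.

By \eqref{parseval}, the identity in the theorem therefore holds for all functions if and only if $\widehat\Phi$ always vanishes on $\Theta\setminus\{0\}$. Equivalently,
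\begin{equation}\label{star}
\E_n\Phi(qn+b)=\prod_j\int G_j\,d\mu\qquad\text{for all }b,\text{ all bounded }G_j,\text{ and all }q\text{ with }1/q\in\Theta .
\end{equation}

For a Dirichlet character $\chi$, let $\chi^*\in\CM$ agree with $\chi$ at the primes where $\chi\ne0$, and equal $1$ at the others. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $\chi$ is a pretentious eigenvalue of $\bS$;
\item[(b)] the spectral measure of some elementary tensor charges $\chi^*\CP$;
\item[(c)] the $S_j$ have eigenfunctions $H_j$ of modulus one whose eigenvalues satisfy $\D(\prod_jg_j,\chi)<\infty$.
\end{enumerate}
A function witnessing (a) has spectral measure carried by $\chi^*\CP$, and elementary tensors span a dense subspace. So (a) implies (b). Lemmas \ref{eigen} and \ref{dist} show that (b) implies (c), since each $g_j$ takes finitely many values on the primes. Clearly (c) implies (a).

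Suppose that (ii) fails for $q$ and a primitive character $\chi$. Take $G_j=H_j$ from (c). By \eqref{hala}, the averages of $\overline{\chi(n)}\Phi(n)$ do not tend to zero. Since $\chi$ has mean zero, this contradicts \eqref{star}.

Now suppose that (ii) holds, and let $1/q\in\Theta$. To prove \eqref{star} we may assume that $(b,q)=1$. Otherwise we put $d=(b,q)$, divide $b$ and $q$ by $d$, and replace $G_j$ by $S_{j,d}G_j$. Expand the indicator of $b\bmod q$ in characters $\psi$ modulo $q$. By (i) and inclusion--exclusion, the principal character gives the right side of \eqref{star}. Any other $\psi$ is induced by a primitive character $\chi$ of conductor $q_0>1$ dividing $q$. As $1/q_0\in\Theta$, condition (ii) says that $\overline\chi$ is not a pretentious eigenvalue of $\bS$. By the claim and \eqref{spec}, we have $\E_n\psi^*(n)\bS_n(G_1\otimes\dots\otimes G_\ell)=0$. Lemma \ref{daboussi} gives $\E_n\psi^*(n)\Phi(n)=0$ for all bounded $G_j$. Inclusion--exclusion over the divisors of $q$ then gives $\E_n\psi(n)\Phi(n)=0$. This proves \eqref{star}.\qed

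\appendix
\section{Proof of Lemma \ref{dist}}

Assume $t\ne0$, and put $y=\min(N,e^{1/|t|})$. Since $\sum_{p\le y}|t|\log p/p\ll1$, the primes up to $y$ contribute the same amount to $\D(f,n^{it};N)^2$ and to $\D(f,1;N)^2$, up to $O(1)$. We may therefore assume $y<N$. Let $\D_y$ be the distance formed with the primes in $(y,N]$, and let $E=\sum_{y<p\le N}1/p$. As $\D_y(f,1)^2\le2E$, it suffices to prove that $\D_y(f,n^{it})^2\ge c_dE-O_d(1)$.

By Dirichlet's approximation theorem, there is $1\le k\le20^d$ such that $1-\operatorname{Re}f(p)^k\le1/8$ for all $p$. Thus $\D_y(f^k,1)^2\le E/8$. We also have
$$\sum_{p\le N}\frac{\cos(kt\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log N}+ikt\Big)\Big|+O(1)\le\log\Big(\frac1{|t|}+\log(2+|t|)\Big)+O_d(1).$$
If $|t|\le1$, the primes up to $y$ contribute $\log(1/|t|)+O_d(1)$ to the left side, so the remaining primes contribute at most $O_d(1)$. If $1<|t|\le\log N$, then $E=\log\log N+O(1)$, while the right side is at most $\log\log\log N+O_d(1)$. In both cases $\D_y(1,n^{ikt})^2\ge E/2-O_d(1)$. The triangle inequality now gives
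$$k\,\D_y(f,n^{it})\ge\D_y(f^k,n^{ikt})\ge\sqrt{E/2}-\sqrt{E/8}-O_d(1),$$
as required.\qed

\end{document}
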